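\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[text={15.4cm,22cm},centering]{geometry}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\hfill$\Box$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\mB}{\mathfrak{B}}
\newcommand{\mD}{\mathfrak{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\IM}{\mathrm{IM}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\cp}{\mathbin{\square}}

\title{A polynomial lower bound for the invertible-map test}
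\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The invertible-map test of dimension $k$ strengthens the Weisfeiler-Leman test by linear algebra over all prime fields. No fixed dimension decides graph isomorphism, but the known lower bound on the dimension is sub-logarithmic in the number $n$ of vertices. Dawar, Gr\"adel and Lichter asked whether it can be strengthened. We raise it to $\Omega(n^{1/4}/\log^{5/4}n)$, even for graphs of maximum degree seven. Duplicator's strategy recombines alternative answers that differ along disjoint routes, in a way that resembles the games for quantifiers closed under partial polymorphisms. We iterate this device by means of a construction of Beame and Riis. The same argument shows that the arity hierarchy of rank operators is infinite on graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

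Many tests for graph isomorphism come as a hierarchy. The test of dimension $k$ refines a colouring of $k$-tuples of vertices, runs in time $n^{O(k)}$, and becomes exact when $k$ is large enough. The basic question about such a hierarchy is how fast $k$ has to grow with $n$. For the Weisfeiler-Leman test, Cai, F\"urer and Immerman~\cite{CFI} showed that it has to grow linearly. Their graphs encode linear equations over $\F_2$, so the natural response is to build linear algebra into the test.

The \emph{invertible-map test} of Dawar and Holm~\cite{DawarHolm} does this in a very general way. It compares families of matrices, read off from the current colouring, up to simultaneous similarity over finite fields. The test was designed as a bound on the power of rank logic~\cite{DGHL,GP}. Dawar, Gr\"adel and Pakusa~\cite{DGP} showed that it corresponds to the infinitary logic $\LA^k$, which has $k$ variables and \emph{all} linear-algebraic quantifiers. They also showed that the test is incomplete if some characteristic is withheld from it.

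When all characteristics are available, lower bounds are much harder to find. Lichter~\cite{Lichter} separated rank logic from polynomial time by defeating the test in characteristic two, on structures that encode equations over the rings $\Z/2^i\Z$. Dawar, Gr\"adel and Lichter~\cite{DGL} combined this with~\cite{DGP} to prove that no fixed dimension decides isomorphism. The structures involved have size super-exponential in $k$. As noted in the conclusion of~\cite{DGL}, the resulting bound on the dimension is super-constant but sub-logarithmic, and the question is posed there whether it can be strengthened. In particular, it remained possible that logarithmic dimension always suffices. The test would then be a quasi-polynomial algorithm for isomorphism, far simpler than Babai's~\cite{Babai}.

Lower bounds are known for other algebraic tests. Berkholz and Grohe~\cite{BG} proved linear bounds for polynomial calculus and for a hierarchy of Diophantine equations. Gkantzounis~\cite{Gkantzounis} recently showed that the cohomological test of \'O~Conghaile~\cite{OC} is incomplete in every fixed dimension. These results do not give bounds for the invertible-map test.

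In this paper we answer the question of~\cite{DGL} with a polynomial bound. We construct non-isomorphic graphs with $n$ vertices and maximum degree seven that the test does not distinguish in dimension $\Omega(n^{1/4}/\log^{5/4}n)$ (Theorem~\ref{main}). An exact version of the test therefore has to process $\exp(n^{1/4-o(1)})$ tuples, even on a class where isomorphism is in polynomial time~\cite{Luks}. The proof is self-contained, and so it also gives a short route to the incompleteness theorems of~\cite{Lichter,DGL}.

Our strategy resembles an idea of Dawar and Hella~\cite{DH}. In their game for quantifiers closed under partial polymorphisms, Duplicator may give several alternative answers, provided that an operation respected by the quantifiers recombines them into the required one. She obtains the alternatives by moving the twist of a CFI structure along disjoint routes, so that each element sees at most one dissenting alternative. We use three routes, the legs of a star. The recombining operation is addition modulo two, under which two agreeing alternatives cancel. Lichter's blurrers are also sums of alternatives of this general kind.

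One star hides the twist from a single pebble. What matters for a quantitative bound is the cost of iterating. In Section~\ref{sec:designs} we see that taking a Cartesian product with the star doubles the number of pebbles that can be deceived, while it only doubles the twist and quadruples the base graph. This doubling is due to Beame and Riis~\cite{BR}, who used it for Nullstellensatz lower bounds for the bijective pigeonhole principle. We give a proof in the form that we need. Our contribution is to turn it into a strategy in the invertible-map game, over all characteristics at once, on graphs of polynomial size.

The strategy, described in Section~\ref{sec:strategy}, keeps the number of pebbles separate from the arity of the matrices. This has a further consequence. The arity hierarchy for rank operators in~\cite{DGHL} is obtained over vocabularies of growing arity. We show that on graphs, operators of arity $O(m)$ express properties that are beyond all linear-algebraic quantifiers of arity $m$, however many variables these are allowed (Theorem~\ref{arity}).

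\section{Preliminaries}\label{sec:prelim}

Structures are finite and relational, and $A,B$ denote the universes of $\mA,\mB$. Graphs are simple and undirected. For a field $\F$ and a finite set $S$, let $\F[S]$ be the vector space of formal linear combinations of elements of $S$. The \emph{mass} of such a combination is the sum of its coefficients. Maps between sets are extended linearly, and this preserves mass.

The Cartesian product $G\cp H$ of two graphs has the vertices $(a,c)$ with $a\in V(G)$ and $c\in V(H)$. Two vertices are adjacent if they agree in one coordinate and are adjacent in the other. The copy of $G$ with second coordinate $c$ is called \emph{layer} $c$.

\subsection{The invertible-map game}

For $P\subseteq A^r\times A^r$, let $\chi_P$ be the linear map on $\F[A^r]$ that sends $\vec a'$ to the sum of all $\vec a$ with $(\vec a,\vec a')\in P$.

\begin{definition}
The game $\IM_{k,m}(\mA,\mB)$ is played with $k$ pairs of pebbles, initially off the board. A round has three steps.
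\begin{enumerate}
\item Spoiler chooses a prime $q$ and a number $r$ with $1\le r\le m$ and $2r\le k$. He picks up $2r$ pairs of pebbles.
\item Duplicator chooses a partition of $A^r\times A^r$, a partition of $B^r\times B^r$, a bijection $f$ between their sets of blocks, and an invertible linear map $T\colon\F_q[A^r]\to\F_q[B^r]$ such that $T\chi_P=\chi_{f(P)}T$ for every block $P$.
\item Spoiler chooses a block $P$ and places the pebbles on some $\vec u\in P$ and some $\vec v\in f(P)$.
\end{enumerate}
Spoiler wins if Duplicator cannot move, or if at some point the pebbles do not define a partial isomorphism. We write $\mA\equiv_{k,m}\mB$ if Duplicator has a strategy that never loses, and $\mA\equiv_k\mB$ for $\mA\equiv_{k,k}\mB$.
\end{definition}

The relation $\equiv_k$ is the one computed by the invertible-map test of dimension $k$ over all primes~\cite{DawarHolm}. If $\mA\equiv_k\mB$, then $\mA$ and $\mB$ satisfy the same sentences of $\LA^k$~\cite{DGP}. A quantifier of this logic takes a tuple of definable $0$-$1$ matrices, indexed by $r$-tuples, and tests a property of it that is invariant under simultaneous similarity over some $\F_q$. We call $r$ the \emph{arity} of the quantifier. Rank is the main example. If $\mA\equiv_{k,m}\mB$, the structures agree on those sentences of $\LA^k$ whose quantifiers have arity at most $m$. The logic is only used to interpret our results, which we prove for the game.

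\subsection{Equations on bipartite graphs}

Fix $\ell\ge2$ and put $M=2^{\ell+1}$ and $\Z_M=\Z/M\Z$. A \emph{base graph} is a connected bipartite graph $G=(V,E)$ of minimum degree at least two whose sides satisfy $|V^+|-|V^-|=2^\ell$. We put $\sgn(v)=\pm1$ for $v\in V^\pm$. For $C\subseteq V$, let $E(C)$ be the set of edges with an endpoint in $C$. For $b\in\{0,1\}$, let
\[
\Sol_b(C)=\Bigl\{x\in\Z_M^{E(C)}\Bigm|\sum_{e\ni v}x_e=b\text{ for all }v\in C\Bigr\}.
\]
If $C\subseteq C'$, we write $x|_C$ for the restriction of $x\in\Sol_b(C')$ to $E(C)$. The abelian group $\Gamma=\Sol_0(V)$ acts on each $\Sol_b(C)$ by addition, and restriction commutes with this action.

\begin{lemma}\label{flows}
(a) $\Sol_1(V)=\emptyset$.

(b) If $G-C$ is non-empty and connected, then any two elements of $\Sol_1(C)$ lie in the same $\Gamma$-orbit.
\end{lemma}

\begin{proof}
Every $x\in\Z_M^E$ satisfies
\begin{equation}\label{signed}
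\sum_{v\in V}\sgn(v)\sum_{e\ni v}x_e=0.
\end{equation}
For $x\in\Sol_1(V)$ the left-hand side would be $2^\ell\ne0$, which proves (a).

For (b), it suffices to extend a given $x\in\Sol_0(C)$ to an element of $\Gamma$. Take a rooted spanning tree of $G-C$, and give the value $0$ to the remaining edges of $G-C$. Working from the leaves upwards, choose the value of the edge above each non-root vertex so that the sum at that vertex is $0$. The sum at the root is then $0$ by~(\ref{signed}).
\end{proof}

\section{Recombining alternatives}\label{sec:designs}

Although $\Sol_1(V)$ is empty, formal sums of local solutions may still fit together.

\begin{definition}
Let $\cC$ be a collection of subsets of $V$. A family of elements $\mu_C\in\F[\Sol_1(C)]$, for $C\in\cC$, is \emph{coherent} if $\mu_{C'}|_C=\mu_C$ whenever $C\subseteq C'$ are in $\cC$.
\end{definition}

We obtain coherent families from matchings. To see how, consider the star $K_{1,3}$ with centre $0$ and leaves $1,2,3$. It has three maximal matchings, one for each leg. Each of them leaves two leaves uncovered. However, any given leaf is uncovered in exactly two of the three alternatives, and modulo two these cancel. So the sum of the alternatives looks like a perfect matching to an observer who inspects one vertex.

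To make this precise, let $G$ be any graph and consider functions from the set of matchings of $G$ to $\F_2$. For a set $\pi$ of edges, let $z_\pi(\sigma)=1$ if, and only if, $\pi\subseteq\sigma$. We write $z_e$ for $z_{\{e\}}$. Note that $z_\pi=0$ if $\pi$ is not a matching. A function has \emph{degree at most $d$} if it is a sum of functions $z_\pi$ with $|\pi|\le d$; for $d<0$ this means that it is zero. The function $h_v=1+\sum_{e\ni v}z_e$ indicates that the vertex $v$ is uncovered.

\begin{definition}
A \emph{design of degree $D$} on $G$ is an $\F_2$-linear functional $\lambda$ on the functions of degree at most $D$ such that $\lambda(1)=1$, and $\lambda(h_vg)=0$ for every vertex $v$ and every $g$ of degree at most $D-1$.
\end{definition}

The next lemma is the case of characteristic two of the doubling construction in~\cite{BR}, stated for a sparse graph.

\begin{lemma}\label{doubling}
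If $G$ has a design of degree $D$, then $G\cp K_{1,3}$ has a design of degree $2D+1$.
\end{lemma}

\begin{proof}
Let $G'=G\cp K_{1,3}$. Its edges are the copies of edges of $G$ in the layers $0,1,2,3$, and the \emph{rungs} $(a,0)(a,i)$ for $i\in\{1,2,3\}$. A matching $\sigma$ of $G$ partitions $V(G)$ into \emph{cells}, namely its edges and the singletons that it leaves uncovered. Given a labelling $\iota$ of the cells by $\{1,2,3\}$, we define a matching $\sigma^\iota$ of $G'$. A cell with label $i$ contributes the rung $(a,0)(a,i)$ for each of its vertices $a$. If the cell is an edge, it also contributes its copies in the two layers other than $0$ and $i$.

For a function $F$ on the matchings of $G'$, put
\[
(\Phi F)(\sigma)=\sum_\iota F(\sigma^\iota).
\]
The number of labellings is odd, so $\Phi1=1$. We prove two claims about a matching $\pi$ of $G'$.

\smallskip\noindent\emph{Claim 1: $\Phi z_\pi$ has degree at most $\lfloor|\pi|/2\rfloor$.}

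If $\pi$ has an edge in layer $0$, then $\Phi z_\pi=0$, so assume that it does not. Let $E_0$ be the set of edges of $G$ that have a copy in $\pi$. For an edge $e$ of $G$, let $\pi_e$ consist of the edges of $\pi$ that are copies of $e$ or rungs at an endpoint of $e$. Let $w_e\in\F_2$ be the parity of the number of labels with which the cell $e$ would contribute all of $\pi_e$.

The sum $(\Phi z_\pi)(\sigma)$ is zero unless $E_0\subseteq\sigma$. In that case it factorizes over the cells. An edge $e\in\sigma$ gives the factor $w_e$. A singleton $\{a\}$ gives the factor $1$, since it has one admissible label if $\pi$ has a rung at $a$, and three otherwise. Hence
\[
\Phi z_\pi=\prod_{e\in E_0}w_ez_e\cdot\prod_{e\notin E_0}\bigl(1+(1+w_e)z_e\bigr).
\]
Suppose that $|\pi_e|\le1$. If $e\in E_0$, then $\pi_e$ is a single copy of $e$. It is contributed under two labels, so $w_e=0$. If $e\notin E_0$, then $\pi_e$ is empty or a single rung, so $w_e=1$.

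It follows that every non-zero term $z_\rho$ in the expansion of the product has $|\pi_e|\ge2$ for all $e\in\rho$. As $\rho$ is a matching, these sets $\pi_e$ are disjoint. Thus $|\rho|\le|\pi|/2$.

\smallskip\noindent\emph{Claim 2: for every vertex $u=(a,j)$ of $G'$, we have $\Phi(h_uz_\pi)=h_ag$ for some $g$ of degree at most $\lfloor(|\pi|-1)/2\rfloor$.}

The vertex $u$ is uncovered in $\sigma^\iota$ exactly when $j\neq0$, the set $\{a\}$ is a cell, and its label is not $j$. So the claim holds with $g=0$ if $j=0$, and we assume $j\ne0$.

If $\pi$ has no rung at $a$, the two labels of $\{a\}$ other than $j$ give equal terms. They cancel, and again $g=0$. Otherwise $\pi=\pi'\cup\{(a,0)(a,i)\}$, where $\pi'$ has no rung at $a$. If $i=j$, then $g=0$. If $i\ne j$, the label of $\{a\}$ is forced to be $i$, and we get $\Phi(h_uz_\pi)=h_a\cdot\Phi z_{\pi'}$. Claim~1 bounds the degree of $\Phi z_{\pi'}$ as required.

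\smallskip
Now let $\lambda$ be a design of degree $D$ on $G$. By Claim~1, $\lambda\circ\Phi$ is defined on the functions of degree at most $2D+1$, and it maps $1$ to $1$. If $|\pi|\le2D$, then the function $g$ of Claim~2 has degree at most $D-1$. Therefore $\lambda(\Phi(h_uz_\pi))=0$.
\end{proof}

Let $G_\ell$ be the $\ell$-th Cartesian power of $K_{1,3}$. Its vertices are the $4^\ell$ words in $\{0,1,2,3\}^\ell$, and its degrees lie between $\ell$ and $3\ell$. Let $V^+$ be the set of words with an even number of zeros. Then $|V^+|-|V^-|=(3-1)^\ell$, so $G_\ell$ is a base graph.

\begin{proposition}\label{coherent}
On $G_\ell$ there is a coherent family $\mu_C\in\F_2[\Sol_1(C)]$, indexed by all sets $C$ with $|C|<2^\ell$, whose members have mass $1$.
\end{proposition}

\begin{proof}
The graph with one vertex has a design of degree $0$. By Lemma~\ref{doubling}, $G_\ell$ has a design $\lambda$ of degree $D=2^\ell-1$. Let $|C|\le D$, and let $\Pi(C)$ be the set of matchings $\pi\subseteq E(C)$ that cover $C$. Such a $\pi$ has at most $|C|$ edges, and its characteristic vector $x^\pi$ is in $\Sol_1(C)$. Define the formal sum
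\[
\mu_C=\sum_{\pi\in\Pi(C)}\lambda(z_\pi)\,[x^\pi].
\]
Then $\mu_\emptyset$ has mass $1$, so it is enough to check that $\mu_{C'}|_C=\mu_C$ when $C'=C\cup\{v\}$, $v\notin C$ and $|C'|\le D$.

Fix $\pi\in\Pi(C)$, and consider the members of $\Pi(C')$ that restrict to it. If $\pi$ covers $v$, the only one is $\pi$. Otherwise they are the matchings of the form $\pi\cup\{e\}$ with $v\in e$. As $|\pi|\le D-1$, we have $\lambda(h_vz_\pi)=0$. This says that their coefficients add up to $\lambda(z_\pi)$.
\end{proof}

\section{A strategy for Duplicator}\label{sec:strategy}

In this section $G=(V,E)$ is an arbitrary base graph. We associate two non-isomorphic graphs with it, and give a sufficient condition for Duplicator to win on them.

\subsection{CFI construction}

The construction is a variant of those in~\cite{CFI,Lichter}. We first break up the long equations, so that the gadgets have size $O(M^2)$.

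For $v\in V$, list the edges at $v$ as $e_1,\ldots,e_d$. Introduce new variables $s_{v,1},\ldots,s_{v,d-1}$ and the \emph{equations at $v$},
\[
s_{v,j}=s_{v,j-1}+x_{e_j}\qquad(1\le j\le d),
\]
where $s_{v,0}$ stands for $0$ and $s_{v,d}$ stands for $b$. Let $\Sigma_b$ be the resulting system over $\Z_M$. Each equation has two or three variables, each variable occurs in two equations, and no two equations have the same set of variables. The solutions of the equations at the vertices of $C$ correspond bijectively to the elements of $\Sol_b(C)$, and we identify the two.

\begin{definition}
Let $L=\ell+1$. The structure $\mD_b$ has the following elements:
\begin{itemize}
\item $(y,i,a)$, for each variable $y$, each $0\le i\le L$ and each $a\in\Z/2^i\Z$;
\item $(\varepsilon,\alpha)$, for each equation $\varepsilon$ of $\Sigma_b$ and each assignment $\alpha$ to its variables that satisfies it;
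\item $(\varepsilon,y,i,\alpha(y),\alpha\bmod2^i)$, for $\varepsilon$ and $\alpha$ as above, each variable $y$ of $\varepsilon$ and each $0\le i<L$.
\end{itemize}
It has four binary relations, whose pairs we call arcs.
\begin{itemize}
\item $R_1$ is a directed path through the elements $(y,0,0)$, in an order that does not depend on $b$.
\item $R_2$ has the arcs from $(y,i+1,a)$ to $(y,i,a\bmod2^i)$.
\item $R_3$ has the arcs from $(y,L,a)$ to $(y,L,a+1)$.
\item $R_4$ has, for all $\varepsilon,\alpha,y$ as above, the arcs of the path that starts at $(\varepsilon,\alpha)$, visits the elements $(\varepsilon,y,i,\alpha(y),\alpha\bmod2^i)$ for $i=L-1,\ldots,0$, and ends at $(y,L,\alpha(y))$.
\end{itemize}
\end{definition}

We turn $\mD_b$ into a graph as follows. Attach one leaf to every element. Replace every arc $(a,a')$ of $R_t$ by a path $a,p,p',a'$ with two new vertices, and attach $t+1$ leaves to $p$. Let $\mA(G)$ and $\mB(G)$ be the graphs obtained in this way from $\mD_0$ and $\mD_1$, respectively.

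\begin{lemma}\label{graphs}
The graphs $\mA(G)$ and $\mB(G)$ are not isomorphic. They have maximum degree at most $7$ and the same number of vertices, which is $O(|E|M^2)$.
\end{lemma}

\begin{proof}
Once $\alpha(y)$ is fixed, a solution $\alpha$ of an equation has at most one free parameter. So, for given $\varepsilon$, $y$ and $i$, there are at most $M2^i$ elements of the third kind, and each has at most two incoming arcs. Consequently each of the $2|E|$ equations gives rise to at most $4M^2$ elements, and every element lies on at most five arcs. The number of elements and arcs does not depend on $b$. This gives the claims on size and degree.

The structure $\mD_b$ can be recovered from its graph by counting adjacent leaves. Suppose then that $g\colon\mD_0\to\mD_1$ is an isomorphism. Because of $R_1$, it fixes every $(y,0,0)$. Because of $R_2$, it preserves each set $\{(y,L,a)\mid a\in\Z_M\}$. Because of $R_3$, it acts on this set by adding a constant $\xi(y)$.

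The elements $(\varepsilon,\alpha)$ are the sources of $R_4$, and each is determined by the endpoints of the maximal $R_4$-paths that start at it. Hence $g(\varepsilon,0)=(\varepsilon,\alpha)$, where $\alpha$ is the restriction of $\xi$ to the variables of $\varepsilon$. Thus $\xi$ solves $\Sigma_1$, contrary to Lemma~\ref{flows}(a).
\end{proof}

\subsection{Good positions}

Write $\mA=\mA(G)$ and $\mB=\mB(G)$. We give each vertex $a$ of these graphs a \emph{home} $H(a)\in V$. The home of the variable $s_{v,j}$ is $v$, and that of $x_e$ is the endpoint of $e$ in $V^+$. An element $(y,i,a)$ has the home of $y$. The elements that belong to an equation at $v$ have home $v$. The leaf at an element has the home of that element, and the vertices introduced for an arc have the home of its tail. For a tuple $\vec a$, let $H(\vec a)$ be the set of homes of its entries. Let $A_C$ and $B_C$ be the sets of vertices with home in $C$.

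Consider the substructure of $\mD_b$ induced by the elements $(y,0,0)$, together with the elements that belong to an equation at a vertex of $C$ or to a variable of such an equation. It contains every element with home in $C$, and both ends of every arc whose tail has its home in $C$. Adding a given $x\in\Sol_1(C)$ to all values and residues is an isomorphism from this substructure of $\mD_0$ to the corresponding substructure of $\mD_1$. It induces an isomorphism of the associated graphs. In the same way, each $\gamma\in\Gamma$ acts on $\mD_0$ and on $\mD_1$. We obtain the following facts, which are all that the strategy uses about $\mA$ and $\mB$.

\begin{description}
\item[(T1)] Each $x\in\Sol_1(C)$ gives a bijection $a\mapsto a+x$ from $A_C$ to $B_C$. It is a partial isomorphism and preserves homes. The vertex $a+x$ depends only on $a$ and $x|_{\{H(a)\}}$.
\item[(T2)] The group $\Gamma$ acts on $\mA$ and on $\mB$ by automorphisms that preserve homes. For $a$, $x$ as in (T1) and $\gamma\in\Gamma$, we have $(a+\gamma)+x=(a+x)+\gamma=a+(x+\gamma)$.
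\end{description}

Duplicator will play only those local solutions that keep the twist away from the pebbles. The next definition records what we need from such a choice.

\begin{definition}
A \emph{$k$-safe system} assigns a set $\cS_C\subseteq\Sol_1(C)$ to each $C\subseteq V$ with $|C|\le2k$, in such a way that each $\cS_C$ is a single $\Gamma$-orbit, and $x|_C\in\cS_C$ whenever $x\in\cS_{C'}$ and $C\subseteq C'$. A position $(\vec a,\vec b)$ of the game is \emph{good} if $\vec b=\vec a+x$ for some $x\in\cS_{H(\vec a)}$.
\end{definition}

The restriction maps $\cS_{C'}\to\cS_C$ are surjective, since they commute with a transitive action. By (T1), a good position is a partial isomorphism, and it remains good when pebbles are picked up. The empty position is good.

\subsection{Invertible maps}

We now show how coherent families produce the matrices that Duplicator has to supply. Only characteristic two needs a hypothesis. In odd characteristic we use the semisimplicity of the group algebra, which is also the basis of the arguments in~\cite{DGP,DGL}.

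\begin{theorem}\label{strategy}
Let $(\cS_C)$ be a $k$-safe system on $G$. Assume that for every $C_0$ with $|C_0|\le k$ there is a coherent family $\mu_C\in\F_2[\cS_C]$ of mass $1$, indexed by the sets $C\supseteq C_0$ with $|C|\le k$ and $|C\setminus C_0|\le2m$. Then $\mA(G)\equiv_{k,m}\mB(G)$.
\end{theorem}

\begin{proof}
We show that Duplicator can keep the position good. Suppose that Spoiler has chosen $q$ and $r$ and picked up $2r$ pairs of pebbles. The remaining pebbles are on $\vec c$ and $\vec c+x_0$, where $x_0\in\cS_{C_0}$, $C_0=H(\vec c)$ and $|C_0|\le k-2r$. For $C\supseteq C_0$ with $|C|\le2k$, put
\[
\Delta=\{\gamma\in\Gamma\mid\gamma|_{C_0}=0\},\qquad
N_C=\{\gamma\in\Delta\mid\gamma|_C=0\},\qquad
\cT_C=\{x\in\cS_C\mid x|_{C_0}=x_0\}.
\]
Each $\cT_C$ is a single $\Delta$-orbit, on which $\Delta/N_C$ acts regularly. The restriction maps between these sets are surjective. Let $\cC$ be the collection of sets $C\supseteq C_0$ with $|C\setminus C_0|\le2r$. For a tuple $\vec a$, write $C(\vec a)=C_0\cup H(\vec a)$.

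\smallskip\noindent\emph{The partitions.}
Duplicator partitions $A^{2r}$ and $B^{2r}$ into their $\Delta$-orbits. For the orbit $P$ of $\vec u$, she puts $f(P)=P+x$, where $x\in\cT_{C(\vec u)}$. By (T2), this is an orbit and does not depend on $x$. A fixed $x$ gives a $\Delta$-equivariant bijection between the tuples of $\mA$ and of $\mB$ with a given sequence of homes. So $f$ is a bijection.

If $\vec u\in P$ and $\vec v\in f(P)$, then $\vec v=\vec u+x$ for some $x\in\cT_{C(\vec u)}$. This $x$ extends $x_0$, so any choice of Spoiler leads to a good position. It remains to find $T$.

\smallskip\noindent\emph{A family of units.}
Call $\nu\in\F_q[\cT_C]$ a \emph{unit} if $\nu=u\cdot y$ for some $y\in\cT_C$ and some invertible element $u$ of the group algebra $\F_q[\Delta/N_C]$. We claim that there is a coherent family of units $\nu_C\in\F_q[\cT_C]$, for $C\in\cC$.

Suppose first that $q=2$, and take the family $\mu$ given for $C_0$. Since $\mu_{C_0}$ has mass $1$, some $x_1\in\cS_{C_0}$ has coefficient $1$ in it. Choose $\gamma\in\Gamma$ with $x_1+\gamma=x_0$. Obtain $\nu_C$ from $\mu_C$ by keeping the terms that extend $x_1$ and translating them by $\gamma$. This family is coherent and $\nu_{C_0}=[x_0]$, so all its members have mass $1$. The group $\Delta/N_C$ is abelian and its exponent divides $M$, which is a power of two. Hence $u^M$ equals the mass of $u$ for every $u\in\F_2[\Delta/N_C]$. Thus each $\nu_C$ is a unit.

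Suppose now that $q$ is odd. Then $\F_q[\Delta]$ is a direct product of fields. Say that a primitive idempotent $\eta$ of this algebra \emph{occurs at $C$} if its image in $\F_q[\Delta/N_C]$ is not zero. In that case the quotient map is injective on the field $\eta\F_q[\Delta]$, and so
\begin{equation}\label{fix}
\eta\gamma=\eta\qquad\text{for all }\gamma\in N_C.
\end{equation}
Let $I$ be the set of primitive idempotents that occur at some member of $\cC$. For each $\eta\in I$, fix such a member $C_\eta$ and an element $y_\eta\in\cT_{C_\eta}$.

For $C\in\cC$ we have $|C\cup C_\eta|\le k+2r\le2k$. So we can extend $y_\eta$ to some $y_{\eta,C}\in\cT_{C\cup C_\eta}$. Define
\[
\nu_C=\sum_{\eta\in I}\eta\cdot(y_{\eta,C}|_C).
\]
Two extensions of $y_\eta$ differ by an element of $N_{C_\eta}$. By~(\ref{fix}), $\nu_C$ is therefore independent of the extensions chosen. If $C\subseteq C'$, we may take $y_{\eta,C}$ to be a restriction of $y_{\eta,C'}$, which shows that the family is coherent.

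Finally, fix $y\in\cT_C$. Then $\nu_C=(\sum_{\eta\in I}\eta\gamma_\eta)\cdot y$ for suitable $\gamma_\eta\in\Delta$. In multiplicative notation,
\[
\Bigl(\sum_{\eta\in I}\eta\gamma_\eta\Bigr)\Bigl(\sum_{\eta\in I}\eta\gamma_\eta^{-1}\Bigr)=\sum_{\eta\in I}\eta.
\]
The right-hand side maps to $1$ in $\F_q[\Delta/N_C]$, because $I$ contains every primitive idempotent that occurs at $C$. So $\nu_C$ is a unit, and the claim is proved.

\smallskip\noindent\emph{The map $T$.}
Write $\nu_C(x)$ for the coefficient of $x$ in $\nu_C$. For $\vec a\in A^r$, define the formal sum
\begin{equation}\label{defT}
T\vec a=\sum_{x\in\cT_C}\nu_C(x)\,[\vec a+x],
\end{equation}
where $C$ is any member of $\cC$ that contains $C(\vec a)$. By (T1) and coherence, the choice of $C$ does not matter.

Let $O$ be the $\Delta$-orbit of $\vec a$, let $C=C(\vec a)$, and write $\nu_C=u\cdot y$ with $u$ invertible. By (T1) and (T2), the subgroup $N_C$ fixes the tuples in $O+y$. On $\F_q[O]$, the map $T$ is translation by $y$ followed by multiplication by $u$. So it is an isomorphism onto $\F_q[O+y]$. As before, $O\mapsto O+y$ is a bijection between the orbits on $A^r$ and those on $B^r$. Hence $T$ is invertible.

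Now let $P$ be the orbit of a $2r$-tuple $\vec u$, let $C=C(\vec u)$, and let $\vec a'\in A^r$. If the sequence of homes of $\vec a'$ differs from that of the second half of $\vec u$, then $T\chi_P\vec a'$ and $\chi_{f(P)}T\vec a'$ are both zero. Otherwise we may use this one set $C$ in every instance of~(\ref{defT}). Each $x\in\cT_C$ maps $P$ bijectively onto $f(P)$, and so
\[
T\chi_P\vec a'
=\sum_{x\in\cT_C}\nu_C(x)\sum_{(\vec a,\vec a')\in P}[\vec a+x]
=\sum_{x\in\cT_C}\nu_C(x)\,\chi_{f(P)}[\vec a'+x]
=\chi_{f(P)}T\vec a'.
\]
Thus Duplicator's move is legal.
\end{proof}

\section{Playing the game}\label{sec:playing}

We apply Theorem~\ref{strategy} first to $G_\ell$, and then to a more highly connected graph that contains many copies of $G_\ell$.

\subsection{Safe solutions}

In the usual argument for CFI graphs, the twist is kept in the large component that remains when the pebbled vertices are deleted. We check that $G_\ell$ has such a component.

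\begin{lemma}\label{giant}
Let $C\subseteq V=V(G_\ell)$ satisfy $5\ell|C|<2^\ell$. Then $G_\ell-C$ has a component with more than $|V|/2$ vertices. The set $C^*$ of vertices outside this component satisfies $|C^*|\le5\ell|C|$.
\end{lemma}

\begin{proof}
Join each ordered pair $(u,w)$ of words by the path that corrects the letters from left to right, each along the unique path in the star. An edge of the star lies on the paths of six ordered pairs of letters. So an edge of $G_\ell$ lies on $6\cdot4^{\ell-1}$ of our paths.

Let $U\subseteq V$ with $|U|\le|V|/2$, and let $\partial U$ be the set of edges leaving $U$. Counting the pairs separated by $U$ gives
\[
2|U|\,|V\setminus U|\le6\cdot4^{\ell-1}|\partial U|,
\]
and hence $|U|\le\frac32|\partial U|$. If $U$ is also a union of components of $G_\ell-C$, then $\partial U\subseteq E(C)$. Therefore
\begin{equation}\label{small}
|U|\le\tfrac92\ell|C|<2^\ell\le|V|/4.
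\end{equation}

Call a component \emph{small} if it has at most $|V|/2$ vertices. Two sets that satisfy~(\ref{small}) have a union of size less than $|V|/2$. Adding small components one at a time, we see that the union of all of them satisfies~(\ref{small}). Together with $C$, it has at most $5\ell|C|<|V|$ vertices. So some component is not small, and there can be only one such component.
\end{proof}

\subsection{Winning the game}

\begin{proposition}\label{win}
If $10\ell k<2^\ell$, then $\mA(G_\ell)\equiv_k\mB(G_\ell)$.
\end{proposition}

\begin{proof}
For $|C|\le2k$, Lemma~\ref{giant} gives a set $C^*\supseteq C$ with $|C^*|<2^\ell$. Put
\[
\cS_C=\{x|_C\mid x\in\Sol_1(C^*)\}.
\]
The set $\Sol_1(C^*)$ is not empty, since the element $\mu_{C^*}$ of Proposition~\ref{coherent} has mass $1$. As $G_\ell-C^*$ is connected, Lemma~\ref{flows}(b) shows that $\Sol_1(C^*)$, and hence $\cS_C$, is a single $\Gamma$-orbit. If $C\subseteq C'$, the large component of $G_\ell-C'$ is contained in that of $G_\ell-C$. So $C^*\subseteq(C')^*$, and $\cS_{C'}$ restricts into $\cS_C$. We have a $k$-safe system.

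By coherence, $\mu_C=\mu_{C^*}|_C$, and so $\mu_C\in\F_2[\cS_C]$. Thus this one family satisfies the hypothesis of Theorem~\ref{strategy} for every $C_0$, with $m=k$.
\end{proof}

Our main result now follows by comparing $k$ with the size of the graphs.

\begin{theorem}\label{main}
There is a constant $c>0$ such that, for all sufficiently large $n$, there are non-isomorphic graphs $\mA$ and $\mB$ with $n$ vertices and maximum degree at most $7$ that satisfy $\mA\equiv_k\mB$ for all
\[
k\le c\,\frac{n^{1/4}}{\log^{5/4}n}.
\]
\end{theorem}

\begin{proof}
The graph $G_\ell$ has $3\ell\,4^{\ell-1}$ edges. By Lemma~\ref{graphs}, the number $n_\ell$ of vertices of $\mA(G_\ell)$ and of $\mB(G_\ell)$ is $O(\ell\,16^\ell)$. Clearly $n_\ell\ge4^\ell$. Take the largest $\ell$ with $n_\ell\le n$. Then $\ell=O(\log n)$, and $n<n_{\ell+1}$ gives $2^\ell=\Omega((n/\log n)^{1/4})$.

Add $n-n_\ell$ isolated vertices to both graphs. We give them a common home and let all translations fix them, so (T1) and (T2) still hold. The graphs remain non-isomorphic, and Proposition~\ref{win} applies to them for all $k<2^\ell/(10\ell)$.
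\end{proof}

The graph $\mA(G_\ell)$ can be constructed in time polynomial in its size. By Luks's theorem~\cite{Luks} that isomorphism of graphs of bounded degree is in polynomial time, we get a quantitative form of the separation in~\cite{Lichter,DGL}.

\begin{corollary}
The class of graphs isomorphic to some $\mA(G_\ell)$ is decidable in polynomial time. For infinitely many $n$, a sentence of $\LA^k$ that defines this class among the graphs with $n$ vertices must have $k=\Omega(n^{1/4}/\log^{5/4}n)$.
\end{corollary}

\begin{remark}
With a ternary relation the bound improves to $\Omega(n^{1/3}/\log^{4/3}n)$. Keep only the $O(\ell\,8^\ell)$ elements $(y,L,a)$. Equip them with the preorder given by an order on the variables, with $R_3$, and with a ternary relation that lists the solutions of the equations, repeating an entry where necessary. Every equation at $v$ contains a variable with home $v$, so (T1) and (T2) hold. The structures are non-isomorphic by the argument of Lemma~\ref{graphs}.
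\end{remark}

\subsection{Bounded arity}

In Theorem~\ref{strategy}, the degree of the design has to exceed only the number of pebbles that move in one round. Pebbles that stay on the board can be avoided if the base graph has enough room. We first note that operators of arity $O(2^\ell)$ do detect the twist. The argument is of the same kind as the Nullstellensatz upper bound in~\cite{BR}.

\begin{lemma}\label{upper}
For each $\ell\ge2$ there is a sentence of first-order logic with rank operators over $\F_2$ that is true in $\mA(G)$ and false in $\mB(G)$ for every base graph $G$. Its arity and its number of variables are $O(2^\ell)$.
\end{lemma}

\begin{proof}
Let $d=2^\ell$. Consider the system over $\F_2$ with an unknown $w_\rho$ for each assignment $\rho$ to at most $3d$ variables of $\Sigma_b$, and the following equations:
\begin{itemize}
\item $w_\emptyset=1$;
\item $w_\rho=\sum_{a\in\Z_M}w_{\rho\cup\{y\mapsto a\}}$, if $\rho$ assigns fewer than $3d$ variables and $y$ is not among them;
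\item $w_\rho=0$, if $\rho$ assigns all the variables of some equation of $\Sigma_b$ and violates it.
\end{itemize}
An assignment can be represented by a tuple of elements $(y,L,a)$, if we add equations identifying the tuples that list the same set. Paths of length at most $L+1$ in $R_2$ and $R_4$ tell us which elements belong to the same variable, and which tuples solve an equation. So the system is first-order definable in the graph, with rows and columns indexed by tuples of length $O(d)$. Its solvability is expressed by comparing two ranks. For $b=0$, the all-zero solution of $\Sigma_0$ yields a solution.

Suppose that there is a solution for $b=1$. Let $1_\rho$ be the indicator function of the total assignments that extend $\rho$. The functions $1_\rho$ for which $\rho$ takes only non-zero values are linearly independent. The second group of equations expresses every other $w_\rho$ in terms of their unknowns, in the same way as $1_\rho$ is expressed in terms of them. Hence there is a linear functional $\omega$ with $\omega(1_\rho)=w_\rho$ for all $\rho$.

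For an equation $\varepsilon$ at $v$, let $r_\varepsilon\in\Z_M$ be $\sgn(v)$ times the difference $s_{v,j}-s_{v,j-1}-x_{e_j}$ of its two sides. By~(\ref{signed}), $\sum_\varepsilon r_\varepsilon=d$ under every assignment. In the ring $\F_2[z]/(z^M)$ we have $(1+z)^M=1$, and therefore
\[
\prod_\varepsilon(1+z)^{r_\varepsilon}=(1+z)^d=1+z^d.
\]
Write $(1+z)^{r_\varepsilon}=1+\sum_{i\ge1}g_{\varepsilon,i}z^i$. Each $g_{\varepsilon,i}$ is a function of the variables of $\varepsilon$ that vanishes when $\varepsilon$ is satisfied. Comparing the coefficients of $z^d$ expresses the constant $1$ as a sum of non-empty products of at most $d$ such functions. Each product is a sum of functions $1_\rho$ for which $\rho$ violates an equation. So $\omega(1)=0$, contradicting $w_\emptyset=1$.
\end{proof}

\begin{theorem}\label{arity}
For every $m\ge1$ there is a class of graphs that is definable in first-order logic with rank operators over $\F_2$ of arity $O(m)$, but is not closed under $\equiv_{k,m}$ for any $k$.
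\end{theorem}

\begin{proof}
Let $\ell$ be least with $2^\ell>2m$, and take the class defined by the sentence of Lemma~\ref{upper}. Given $k$, let $t=2k+1$ and $G=G_\ell\cp K_{t+1,t}$. With the product of the two bipartitions, $G$ is a base graph. It suffices to show that $\mA(G)\equiv_{k,m}\mB(G)$.

Let $|C|\le2k$. Every copy of $K_{t+1,t}$ stays connected when $C$ is deleted, and some layer is disjoint from $C$. So $G-C$ is connected. For a vertex $c$ on the larger side of $K_{t+1,t}$, fix a perfect matching of $K_{t+1,t}-c$. Its copies form a matching $\rho_c$ of $G$ that covers exactly the vertices outside layer $c$. Choosing a layer $c$ that avoids $C$, we see that $\Sol_1(C)\ne\emptyset$. By Lemma~\ref{flows}(b), the sets $\cS_C=\Sol_1(C)$ form a $k$-safe system.

Given $C_0$ with $|C_0|\le k$, choose $c$ on the larger side so that layer $c$ avoids $C_0$. If $C\supseteq C_0$ and $|C\setminus C_0|\le2m$, then $C$ meets this layer in a set $C'$ of size less than $2^\ell$. Take the element $\mu_{C'}$ of Proposition~\ref{coherent} on this layer. Extend each of its terms to the edges of $E(C)$ outside the layer by the characteristic vector of $\rho_c$. The result is a coherent family of mass $1$, and Theorem~\ref{strategy} applies.
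\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the invertible-map test needs dimension $n^{1/4-o(1)}$ to decide isomorphism of graphs of bounded degree. The strategy rests on recombining three alternative answers, and on the fact that a Cartesian power repeats this step at polynomial cost. Theorem~\ref{strategy} reduces lower bounds of this kind to finding coherent families in a single characteristic. The other characteristics, and the invertibility of the maps, then follow from the structure of the group algebra.

We do not know the true exponent. Lemma~\ref{upper} shows that $O(2^\ell)$ variables distinguish $\mA(G_\ell)$ from $\mB(G_\ell)$, so our analysis of these graphs is tight up to a logarithmic factor. The exponent $1/4$ arises because both the base graph and the gadgets have size roughly quadratic in the number of pebbles. A design of degree $D$ on a base graph with $D^{1+o(1)}$ edges, with imbalance $D^{1+o(1)}$ and comparable expansion, would raise it to $1/3$. Going further seems to require a different encoding of the equations, or a different family of groups.

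\end{document}
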